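\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\title[A Sharp One-Sided Bernstein Theorem]
{A Sharp One-Sided Bernstein Theorem for Subcritical Special Lagrangian Equations in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

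\begin{document}

\begin{abstract}
An entire classical solution of the special Lagrangian equation in $\R^3$ with subcritical phase $|\Theta|<\pi/2$ is shown to be a quadratic polynomial whenever
\[
\liminf_{|x|\to\infty}\frac{u(x)}{|x|^2}>\frac{\tan\Theta-\sec\Theta}{2}.
\]
The constant is optimal. No upper bound on $u$ and no condition on its derivatives is assumed. The result follows from interior Lipschitz and Hessian estimates under a one-sided hypothesis. The proof combines a topological argument on planar sections with a weighted two-point maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the special Lagrangian equation
\begin{equation}\label{eq:main}
F(D^2u):=\sum_{i=1}^{n}\arctan\lambda_i(D^2u)=\Theta,
\end{equation}
with eigenvalues ordered as $\lambda_1\ge\dots\ge\lambda_n$. By Harvey--Lawson \cite{HL82}, the gradient graph $\Gamma_u=\{(x,Du(x))\}\subset\mathbb C^n$ of a classical solution is calibrated by $\operatorname{Re}(e^{-\mathrm i\Theta}dz_1\wedge\dots\wedge dz_n)$, so it minimizes volume. The Bernstein problem asks when an entire graph of this kind is a plane.

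The answer depends on whether the phase is \emph{supercritical}, \emph{critical} or \emph{subcritical}, that is, on whether $|\Theta|$ is greater than, equal to or less than $(n-2)\pi/2$. For supercritical phase every entire solution is quadratic \cite{Yuan06}. We work with $n=3$ and $|\Theta|<\pi/2$. Here Fan--Li--Wang \cite{FLW} found the entire solutions
\begin{equation}\label{eq:FLW}
U_k=\frac{\tan\Theta}{2}(x_1^2+x_2^2)+\frac{\sec\Theta}{2}\bigl[\cos(2kx_3)(x_1^2-x_2^2)-2\sin(2kx_3)x_1x_2\bigr].
\end{equation}
They grow quadratically, uniformly in $k$, while their gradients blow up on every ball as $k\to\infty$. Thus a bound on the height gives neither rigidity nor a gradient estimate. Li--Wei \cite{LW} proved that a Lipschitz estimate does hold if $\osc_{B_R}u\le MR^2$ with $M<\sec\Theta$, and that this threshold is optimal.

The number $\sec\Theta$ is the distance between the two coefficients in
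\begin{equation}\label{eq:envelopes}
\frac{\tan\Theta-\sec\Theta}{2}|x|^2\le U_k(x)\le\frac{\tan\Theta+\sec\Theta}{2}|x|^2 .
\end{equation}
Each of these inequalities is an equality along a line. This raises the following question.

\medskip
\begin{quote}
\emph{Is each of the two paraboloids in \eqref{eq:envelopes} a threshold on its own, when nothing is known about the solution on the other side?}
\end{quote}
\medskip

We answer it affirmatively. Call a symmetric $3\times3$ matrix $S$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\arctan\lambda_2(S)+\arctan\lambda_3(S)>\Theta-\frac\pi2 .
\end{equation}
The matrix $aI$ is admissible exactly when $a>\tan(\Theta/2-\pi/4)=\tan\Theta-\sec\Theta$. This number is negative, so the zero matrix is admissible. So is every $S$ with $F(S)=\Theta$.

\begin{theorem}\label{thm:bernstein}
Let $u\in C^2(\R^3)$ solve \eqref{eq:main} with $|\Theta|<\pi/2$. If $u-\frac12x^{\mathsf T}Sx$ is bounded below for some admissible $S$, then $u$ is a polynomial of degree at most two.
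\end{theorem}

Applying this to $u$ and $-u$, we see that every other entire solution satisfies both
\[
\liminf_{|x|\to\infty}\frac{u(x)}{|x|^2}\le\frac{\tan\Theta-\sec\Theta}{2}
\qquad\text{and}\qquad
\limsup_{|x|\to\infty}\frac{u(x)}{|x|^2}\ge\frac{\tan\Theta+\sec\Theta}{2}.
\]
In particular, an entire solution lying on one side of an affine function is quadratic. The theorem comes from a local estimate.

\begin{theorem}\label{thm:local}
Let $|\Theta|<\pi/2$ and let $S$ be admissible. There are $\rho\in(0,1)$ and $C>0$, depending only on $\Theta$ and $S$, with the following property. Let $u\in C(B_R)$ be a viscosity solution of \eqref{eq:main} in $B_R\subset\R^3$, and suppose that
\begin{equation}\label{eq:hyp}
u(x)\ge u(0)+\tfrac12x^{\mathsf T}Sx-h^2\quad\text{in }B_R
\end{equation}
for some $0<h\le\rho R$. Then
\begin{equation}\label{eq:lip}
\Lip_{B_r}u\le Cr\qquad\text{for }h\le r\le\rho R .
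\end{equation}
If $u\in C^2(B_R)$, then also $|D^2u|\le C$ in $B_{\rho R}$.
\end{theorem}

By \eqref{eq:envelopes}, both theorems fail for $S=(\tan\Theta-\sec\Theta)I$, so the constant is sharp. When the lower barrier is itself a solution, we obtain a Harnack inequality, and regularity and rigidity extend to viscosity solutions.

\begin{corollary}\label{cor:harnack}
Let $n=3$, $|\Theta|<\pi/2$, and let $Q$ be a quadratic solution of \eqref{eq:main}. There are $\varepsilon,\rho,C>0$, depending only on $D^2Q$, such that every continuous viscosity solution $u\ge Q$ in $B_R$ with $(u-Q)(0)\le\varepsilon R^2$ is analytic in $B_{\rho R}$ and satisfies
\[
\sup_{B_{\rho R}}(u-Q)\le C\,(u-Q)(0).
\]
If $u\ge Q$ is an entire continuous viscosity solution, then $u-Q$ is constant.
\end{corollary}

The Lipschitz estimate and the Harnack inequality are false in dimensions $n\ge5$; see Remark~\ref{rem:high}.

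We compare these results with earlier work. Yuan \cite{Yuan02} proved that convex entire solutions are quadratic, and that in dimension three any lower bound on the Hessian suffices. Warren--Yuan \cite{WY08} and Mooney--Shankar \cite{MSh} obtained further Liouville theorems under conditions on the derivatives of $u$. For $n=3$, the constant $\tan\Theta-\sec\Theta$ is also the sharp constant in the regularity theorem of \cite{MSh}. There it bounds $D^2u$ from below at every point, whereas here it only bounds the values of $u$. For the critical phase, where the equation becomes $\sigma_2(D^2u)=1$ and has a convex level set, Chen--Xiang \cite{CX} proved rigidity under a positive quadratic lower bound on $u$. Warren's example \cite{Warren} shows that some hypothesis is needed there too.

For subcritical phase, interior Hessian estimates fail even for solutions with bounded gradient, and viscosity solutions can be singular; see Nadirashvili--Vl\u adu\c t \cite{NV}, Wang--Yuan \cite{WY13} and Mooney--Savin \cite{MSa}. Positive results have been obtained under semiconvexity hypotheses \cite{MSh,Fan} and under two-sided smallness \cite{Savin,LW}. Theorem~\ref{thm:local} requires neither. It does not contain the theorem of \cite{LW}, whose hypothesis does not imply \eqref{eq:hyp}.

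The main difficulty is to bound $u$ from above. On every plane, a subcritical solution in $\R^3$ obeys the maximum and minimum principles up to a quadratic error. If $u(y)$ is very large, then each plane through $y$ contains a long connected set on which $u$ is large. The sphere has no continuous tangent line field, and this forces $u$ to be large on almost a half-disc in one of these planes. A barrier that winds once around the edge of the half-disc then gives a contradiction.

The resulting upper bound may be far above the threshold of \cite{LW}. We therefore use the weighted two-point function
\[
Z(x,y)=v(y)-\Lambda v(x)-\phi(|x-y|)-\beta|y-x_0|^2,
\]
where $v>0$ is the height of $u$ above an admissible quadratic. The weight $\Lambda$ starts large and is lowered to $1$ in finitely many steps, which gives \eqref{eq:lip}. A tangent cone argument then yields the Hessian estimate and the Bernstein theorem.

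The use of connected superlevel sets and barriers recalls Serrin's proof of the planar Harnack inequality \cite{Serrin}. Two-point functions with a concave $\phi$ are due to Ishii--Lions \cite{IL}, and $Z$ is a weighted version of the function used in \cite{LW}. Condition \eqref{eq:adm} is the real analogue of the subsolution condition in \cite{Sz,CJY}. The tangent cone argument follows the usual scheme, as in \cite{Yuan02}, and relies on \cite{BR} and on the classical rigidity of minimal Legendrian spheres.

\section{Proof of the main theorems}

We write $A[\xi]=\xi^{\mathsf T}A\xi$ for $A\in\Sym(3)$. Fix $|\Theta|<\pi/2$ and an admissible $S$. Choose $c\in(0,1)$ so that $S_0:=S-2cI$ is still admissible. Unless stated otherwise, constants depend only on $\Theta$ and $S$. Let $\mathcal S(R)$ be the class of continuous viscosity solutions of
\begin{equation}\label{eq:v}
F(S_0+D^2v)=\Theta
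\end{equation}
in $B_R$ such that
\[
v(x)\ge1+c|x|^2\quad\text{in }B_R,\qquad v(0)\le2 .
\]

We begin with two algebraic facts.

\begin{lemma}\label{lem:adm}
Let $T_s=(1-s)S_0+s\tan\Theta\,I$. There are $\alpha>0$ and $K\ge1$ such that
\[
F(T_s-\alpha I+K\nu\otimes\nu)>\Theta\qquad\text{for }0\le s\le1,\ |\nu|=1 .
\]
In particular, a solution of \eqref{eq:v} cannot be touched from below by a $C^2$ function $\psi$ with $D^2\psi\ge K\nu\otimes\nu$ at the contact point.
\end{lemma}

\begin{proof}
Each $T_s$ is admissible. Indeed, if $\lambda_2(S_0)\ge\tan\Theta$, then $\lambda_2(T_s)\ge\tan\Theta$, which implies \eqref{eq:adm}. Otherwise $\lambda_2(T_s)$ and $\lambda_3(T_s)$ both increase with $s$.

As $t\to\infty$, one eigenvalue of $T_s+t\nu\otimes\nu$ tends to $+\infty$. The other two tend to the eigenvalues of the quadratic form $T_s$ restricted to $\nu^\perp$, which are at least $\lambda_2(T_s)$ and $\lambda_3(T_s)$ by interlacing. Hence $F(T_s+t\nu\otimes\nu)$ increases to a limit greater than $\Theta$. Compactness in $(s,\nu)$ gives $K$, and continuity gives $\alpha$.
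\end{proof}

\begin{lemma}\label{lem:alg}
There is $k\ge1$ such that no $X,Y\in\Sym(3)$, $\Lambda\ge1$ and unit vector $e$ satisfy both $F(S_0+X)\le\Theta\le F(S_0+Y)$ and
\begin{equation}\label{eq:XY}
X[\eta+te]\ge\frac1\Lambda Y[\eta]-\frac1k|\eta|^2+kt^2\qquad\text{for all }\eta\in\R^3,\ t\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such data exist. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in the data. Taking $\eta=-e$ and $t=1$ gives $Y[e]\le1-k$. Thus $\arctan\lambda_3(S_0+Y)\le-\pi/2+o(1)$. Since $F(S_0+Y)\ge\Theta$ and the largest angle is less than $\pi/2$, we get
\[
\lambda_2(S_0+Y)\ge\tan\Theta-o(1).
\]
Let $V=\nu^\perp$, $|\nu|=1$, be spanned by the first two eigenvectors of $S_0+Y$. With $s=1/\Lambda$,
\[
\frac1\Lambda Y[\eta]\ge(T_s-S_0)[\eta]-o(1)|\eta|^2\qquad\text{for }\eta\in V .
\]
For large $k$ we have $e\notin V$. So every $\xi\in\R^3$ can be written as $\eta+te$ with $\eta\in V$, and $|t|\ge|\xi\cdot\nu|$. Moreover
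\[
(T_s-S_0)[\eta]\ge(T_s-S_0)[\xi]-C|\xi||t|-Ct^2,\qquad|\eta|^2\le2|\xi|^2+2t^2 .
\]
Using $C|\xi||t|\le C^2|\xi|^2/k+kt^2/4$ and \eqref{eq:XY}, we find
\[
(S_0+X)[\xi]\ge T_s[\xi]-o(1)|\xi|^2+\frac k2(\xi\cdot\nu)^2 .
\]
For large $k$, Lemma~\ref{lem:adm} now gives $F(S_0+X)>\Theta$, a contradiction.
\end{proof}

The next three lemmas prepare the upper bound.

\begin{lemma}\label{lem:low}
Let $C_1=16K/c$, and let $v\in\mathcal S(R)$ with $R>C_1$. For every unit vector $e$ there is $x\in B_R$ with $x\cdot e=2$ and $v(x)\le C_1$.
\end{lemma}

\begin{proof}
Minimize $v-K(x\cdot e+2)^2$ over $\{|x\cdot e|\le2,\ |x|\le C_1\}$. This function is negative at $0$, and it is positive where $x\cdot e=-2$ or $|x|=C_1$. By Lemma~\ref{lem:adm} it has no interior minimum. So it is negative at a point with $x\cdot e=2$, and there $v<16K\le C_1$.
\end{proof}

\begin{lemma}\label{lem:planar}
There is $K_1>0$ with the following property. Let $v$ be a continuous viscosity solution of \eqref{eq:v} in $B_R$, let $G\Subset B_R$ be a relatively open subset of a plane $\Pi$, and let $\ell$ be affine. Then, for $x_0\in G$,
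\[
\min_{\partial G}(v-\ell)-K_1(\diam G)^2\le(v-\ell)(x_0)\le\max_{\partial G}(v-\ell)+K_1(\diam G)^2,
\]
where $\partial G$ is the boundary of $G$ in $\Pi$.
\end{lemma}

\begin{proof}
By interlacing, for $t\ge0$ and $|\nu|=1$,
\[
F(S_0-2K_1I+t\nu\otimes\nu)\le\frac\pi2+2\arctan(\|S_0\|-2K_1).
\]
Since $|\Theta|<\pi/2$, the right-hand side is less than $\Theta$ for large $K_1$. Likewise $F(S_0+2K_1I-t\nu\otimes\nu)>\Theta$.

If the upper bound fails, then all maximum points of $w=v-\ell+K_1|x-x_0|^2$ on $\overline G$ lie in $G$. Maximize $w-j\dist(x,\Pi)^2$ over a thin closed cylinder with cross-section $\overline G$, centered on $\Pi$. For large $j$ the maximum is interior. Hence $F(S_0-2K_1I+2j\nu\otimes\nu)\ge\Theta$, where $\nu$ is the unit normal of $\Pi$. This is a contradiction. The lower bound is proved in the same way.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $0<\varepsilon<1$. For each $\nu\in\Sph^2$ let $D(\nu)$ be a nonempty set of unit vectors in $\nu^\perp$, and assume that $\{(\nu,a):a\in D(\nu)\}$ is closed. Then there are $\nu\in\Sph^2$ and a unit vector $m\in\nu^\perp$ such that
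\[
\conv\bigl(D(\nu)\cup\{0\}\bigr)\supset\{x\in\nu^\perp:\ x\cdot m\ge\varepsilon|x|,\ |x|\le\varepsilon/30\}.
\]
\end{lemma}

\begin{proof}
Suppose not, and put $\gamma=\varepsilon/10$. We claim that for each $\nu$ there is a unit vector $m\in\nu^\perp$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $a\cdot m>\varepsilon$ for all $a\in D(\nu)$;
\item[(ii)] $\dist(a,\R m)<3\gamma$ for all $a\in D(\nu)$.
\end{enumerate}
Call a component of the complement of $D(\nu)$ in the unit circle of $\nu^\perp$ a gap. There is at least one gap, since the conclusion fails. If the longest gap is longer than $2\pi-2\arccos\varepsilon$, then (i) holds. If two gaps have length at least $\pi-\gamma$, then (ii) holds with any $m\in D(\nu)$. In the remaining case, the arc complementary to the longest gap has length at least $2\arccos\varepsilon$, and all gaps inside it are shorter than $\pi-\gamma$. The convex hull then contains the sector over this arc with radius $\sin(\gamma/2)\ge\varepsilon/30$, which we excluded. This proves the claim.

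By closedness, every point of $\Sph^2$ has a neighborhood $U$ with the following property: for each $\nu\in U$ there is a unit vector $m\in\nu^\perp$ such that (i) or (ii) holds with $D(\nu)$ replaced by $\bigcup_{\nu'\in U}D(\nu')$. Take a finite partition of unity $\{\chi_i\}$ on $\Sph^2$ and points $\nu_i\in\operatorname{supp}\chi_i$. If the supports are small enough, then each $\nu$ lies in one such neighborhood together with all $\nu_i$ for which $\chi_i(\nu)>0$. Pick $a_i\in D(\nu_i)$ and define a quadratic form on $\nu^\perp$ by
\[
q_\nu(\xi)=\Bigl(\sum_i\chi_i(\nu)\,a_i\cdot\xi\Bigr)^2+\varepsilon^2\sum_i\chi_i(\nu)(a_i\cdot\xi)^2 .
\]
In case (i), $q_\nu(m)>\varepsilon^2$, while $q_\nu(\xi)\le\varepsilon^2$ for a unit vector $\xi\in\nu^\perp$ orthogonal to $\sum_i\chi_i(\nu)a_i$. In case (ii), $q_\nu(m)\ge\varepsilon^2(1-9\gamma^2)>18\gamma^2$, while $q_\nu(\xi)\le18\gamma^2$ for a unit vector $\xi\in\nu^\perp$ orthogonal to $m$. So $q_\nu$ always has distinct eigenvalues. Its top eigenspace is a continuous tangent line field on $\Sph^2$, which is impossible.
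\end{proof}

\begin{proposition}\label{prop:upper}
There are $R_1,H\ge2$ such that every $v\in\mathcal S(R)$ with $R\ge R_1$ satisfies
\[
v(x)\le H(1+|x|^2)\qquad\text{for }|x|\le R/R_1 .
\]
\end{proposition}

\begin{proof}
If $v\in\mathcal S(R)$ and $r\ge1$, then $1+r^{-2}(v(rx)-1)$ belongs to $\mathcal S(R/r)$. It therefore suffices to prove that $v\le H$ on $\overline B_1$ for $v\in\mathcal S(R_1)$. Set
\[
N=\sqrt{2K/c},\quad B=C_1e^{2\pi N},\quad b_0=\frac{2B}{c},\quad
\varepsilon=\frac1{2Bb_0},\quad b=\frac{60b_0}{\varepsilon},\quad R_1=2b+2 .
\]
Suppose that $v(y)>H$ for some $|y|\le1$, where $H$ is large compared with these constants.

\medskip
\emph{Step 1: We select a plane through $y$.}
\smallskip

For $\nu\in\Sph^2$, let $E(\nu)$ be the connected component containing $y$ of the compact set
\[
\{x\in y+\nu^\perp:\ |x-y|\le b,\ v(x)\ge H/2\}.
\]
It meets the circle $|x-y|=b$. Otherwise $y$ would lie in an open and closed subset of this compact set that misses the circle. A small planar neighborhood $G$ of that subset would have $v<H/2$ on $\partial G$, contradicting Lemma~\ref{lem:planar} once $H>8K_1b^2$.

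Hence $D(\nu):=\{a:|a|=1,\ y+ba\in E(\nu)\}$ is nonempty. Its graph is closed, because Hausdorff limits of compact connected sets are connected. Lemma~\ref{lem:sector} gives a plane $\Pi=y+\nu^\perp$ and a unit vector $m\in\nu^\perp$ with
\begin{equation}\label{eq:sector}
\conv E(\nu)\supset\{x\in\Pi:\ (x-y)\cdot m\ge\varepsilon|x-y|,\ |x-y|\le2b_0\}.
\end{equation}

\medskip
\emph{Step 2: We show that}
\begin{equation}\label{eq:wall}
v>Bb_0\quad\text{on }W:=\{x\in\Pi:\ (x-y)\cdot m\ge1/B,\ |x-y|\le b_0\}.
\end{equation}

Let $x\in W$. By \eqref{eq:sector} and the choice of $\varepsilon$, the set $\conv E(\nu)$ contains the disc in $\Pi$ with center $x$ and radius $1/(4B)$. So there is a convex polygon with consecutive vertices $z_1,\dots,z_l\in E(\nu)$ that contains the concentric disc of radius $1/(8B)$. Since $E(\nu)$ is connected, we can join $y$ to each $z_i$ by a path $\gamma_i$ in the relatively open set $\Pi\cap B_{2b}(y)\cap\{v>H/3\}$. If $x$ lies on one of these paths, then $v(x)>H/3$ and we are done.

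Otherwise consider the loops formed by $\gamma_i$, the edge $[z_i,z_{i+1}]$ and the reverse of $\gamma_{i+1}$, with indices modulo $l$. Their winding numbers about $x$ add up to $\pm1$. Hence, for one of these loops, $x$ lies in a bounded component $G\Subset B_{2b}(y)$ of its complement in $\Pi$. Let $\ell$ be $H/(12b)$ times the signed distance in $\Pi$ to the line containing the corresponding edge, with $\ell(x)>0$. Then $\ell=0$ on that edge and $\ell\le H/3$ on the paths. Thus $v\ge\ell$ on $\partial G$, and Lemma~\ref{lem:planar} gives
\[
v(x)\ge\frac{H}{96Bb}-16K_1b^2 .
\]
For large $H$ this proves \eqref{eq:wall}.

\medskip
\emph{Step 3: We compare $v$ with a spiral barrier.}
\smallskip

Introduce cylindrical coordinates by
\[
(x-y)\cdot m=r\cos\varphi,\qquad(x-y)\cdot\nu=r\sin\varphi,\qquad r\ge0,\quad0\le\varphi<2\pi,
\]
and let $\psi=Bre^{-N\varphi}$. This function is upper semicontinuous on $\R^3$. It is smooth off the half-plane $\Pi_+=\{x\in\Pi:(x-y)\cdot m\ge0\}$, and there
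\begin{equation}\label{eq:spiral}
D^2\psi=(1+N^2)\frac{\psi}{r^2}\,\tau\otimes\tau,
\end{equation}
where $\tau$ is the angular unit vector.

Let $\mathcal K=\{x\in B_{R_1}:\psi(x)\ge v(x)\}$. Lemma~\ref{lem:low} with $e=m$ gives a point where $r\ge1$ and $v\le C_1=Be^{-2\pi N}$. So $\mathcal K$ is nonempty. On $\mathcal K$ we have
\[
\frac c2(1+|x|)^2\le1+c|x|^2\le\psi\le Br\le B|x-y|\le B(1+|x|).
\]
It follows that, on $\mathcal K$,
\[
r\ge\frac1B,\qquad|x-y|\le1+|x|\le b_0,\qquad\frac c2r^2\le\psi\le Bb_0 .
\]
In particular $\mathcal K$ is compact, and by \eqref{eq:wall} it does not meet $\Pi_+$. Therefore $\psi-v$ attains its maximum over $B_{R_1}$ at a point of $\mathcal K$, near which $\psi$ is smooth. At that point $D^2\psi\ge K\tau\otimes\tau$, by \eqref{eq:spiral} and the choice of $N$. This contradicts Lemma~\ref{lem:adm}.
\end{proof}

For the Lipschitz bound we use the theorem of sums in the following form.

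\begin{lemma}[{\cite[Theorem 3.2]{CIL}}]\label{lem:sums}
Let $v$ be a continuous viscosity solution of \eqref{eq:v} and let $\Lambda>0$. Suppose that $v(y)-\Lambda v(x)-\Phi(x,y)$ has an interior local maximum at a point near which $\Phi$ is $C^2$. Then for every $\varepsilon>0$ there are $X,Y\in\Sym(3)$ such that $F(S_0+X)\le\Theta\le F(S_0+Y)$ and
\[
Y[\eta]-\Lambda X[\xi]\le D^2\Phi[(\xi,\eta)]+\varepsilon(|\xi|^2+|\eta|^2)\qquad\text{for all }\xi,\eta\in\R^3,
\]
where $D^2\Phi$ is evaluated at the maximum point.
\end{lemma}

\begin{proposition}\label{prop:lip}
There are $R_2,L>0$ such that $\Lip_{B_1}v\le L$ for every $v\in\mathcal S(R_2)$.
\end{proposition}

\begin{proof}
With $k$ from Lemma~\ref{lem:alg}, set
\[
\beta=\frac1{3k},\qquad\sigma=\frac{\beta}{5H},\qquad
\Lambda_j=\frac{3H}{c}-\frac{j\sigma}{2},\qquad
\delta_j=\frac1{\sqrt{3k^2\Lambda_0}}\Bigl(\frac{c}{120H}\Bigr)^j .
\]
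Let $J$ be the first index with $\Lambda_J\le1+\sigma$, and put $s_j=2^{J+2-j}-1$. Take $R_2=2^{J+3}R_1$, so that $v\le H(1+|x|^2)$ in $B_{2^{J+3}}$. For $0\le j\le J$ consider the statement
\begin{equation}\label{eq:Pj}
v(y)\le\Lambda_jv(x)\qquad\text{whenever }|y|\le s_j,\ |x-y|\le\delta_j .
\end{equation}
It holds for $j=0$, because $1+|y|^2\le3(1+|x|^2)\le3v(x)/c$ when $|x-y|\le1$.

\medskip
\emph{Step 1: We derive a two-point estimate from \eqref{eq:Pj}.}
\smallskip

Assume \eqref{eq:Pj} for some $j\le J$. Let $|x_0|\le s_{j+1}$, and write $r=1+|x_0|$, $\delta=\delta_j$ and $\Lambda=\max\{1,\Lambda_j-\sigma\}$. On the set $\{|y-x_0|\le r,\ |x-y|\le\delta\}$ define
\[
Z(x,y)=v(y)-\Lambda v(x)-\beta r^2\Bigl(\frac{2|x-y|}{\delta}-\frac{|x-y|^2}{\delta^2}\Bigr)-\beta|y-x_0|^2 .
\]
On this set $|y|\le s_j$ and $|x|\le2r$, so
\[
v(y)-\Lambda v(x)\le\sigma v(x)\le5\sigma Hr^2=\beta r^2 .
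\]
Hence $Z\le0$ when $|y-x_0|=r$ or $|x-y|=\delta$. Also $Z\le0$ when $x=y$, since $\Lambda\ge1$ and $v>0$.

Suppose that $Z$ has a positive maximum. It is then attained at an interior point with $x\ne y$. Let $e=(x-y)/|x-y|$, and apply Lemma~\ref{lem:sums} with $\xi=\eta+te$. Along such variations $|x-y|$ changes linearly. So for small $\varepsilon$,
\begin{align*}
Y[\eta]-\Lambda X[\eta+te]&\le2\beta|\eta|^2-\frac{2\beta r^2}{\delta^2}t^2+\varepsilon(3|\eta|^2+2t^2)\\
&\le3\beta|\eta|^2-\frac{\beta}{\delta^2}t^2 .
\end{align*}
Since $3\beta=1/k$ and $\beta/\delta^2\ge k\Lambda$, this gives \eqref{eq:XY}, contradicting Lemma~\ref{lem:alg}. Therefore $Z\le0$. Taking $y=x_0$, we obtain
\begin{equation}\label{eq:twopoint}
v(x_0)\le\Lambda v(x)+\frac{2\beta r^2}{\delta_j}|x-x_0|\qquad\text{for }|x-x_0|\le\delta_j .
\end{equation}

\medskip
\emph{Step 2: We lower the weight to one.}
\smallskip

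In \eqref{eq:twopoint} we have $r^2\le2(1+|x_0|^2)\le6v(x)/c$. If $j<J$ and $|x-x_0|\le\delta_{j+1}$, it follows that
\[
v(x_0)\le\Bigl(\Lambda_j-\sigma+\frac{\beta}{10H}\Bigr)v(x)=\Lambda_{j+1}v(x).
\]
By induction, \eqref{eq:Pj} holds for $j=J$. In that case \eqref{eq:twopoint} holds with $\Lambda=1$ for all $|x_0|\le s_{J+1}=1$. Since $B_1$ is convex, $\Lip_{B_1}v\le8\beta/\delta_J$.
\end{proof}

The last ingredient applies to classical solutions, which are analytic by elliptic regularity. Besides the monotonicity formula, the compactness theorem for minimizing currents and Allard's theorem (see \cite{Simon}), it uses three known results.
\begin{enumerate}
\item[(a)] The link in $\Sph^5$ of a special Lagrangian integral cone in $\mathbb C^3$ is, away from finitely many points, a smooth embedded minimal Legendrian surface with locally constant multiplicity \cite{BR}.
\item[(b)] A weakly harmonic $W^{1,2}$ map from a surface to a round sphere is smooth \cite{Helein}.
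\item[(c)] For a conformal minimal Legendrian immersion $f$ into $\Sph^5$, the cubic differential $\omega(f_z,f_{zz})\,dz^3$ is holomorphic, and it vanishes identically only if $f$ is totally geodesic; see \cite{Haskins}. Here $\omega$ is the complexified symplectic form.
\end{enumerate}

\begin{proposition}\label{prop:cone}
Let $u_j\in C^2(B_{R_j})$ solve \eqref{eq:main}, where $R_j\to\infty$ and $|Du_j(x)|\le K_0(1+|x|)$ for a fixed $K_0$. Then, along a subsequence, there are $r_j\to\infty$ and $A\in\Sym(3)$ such that $\sup_{B_{r_j}}|D^2u_j-A|\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: We pass to a cone.}
\smallskip

Write points of $\mathbb C^3$ as $(x,p)$, and let $\pi(x,p)=x$. For a solution $u$, the real part of $\det(I+\mathrm iD^2u)$ gives
\[
\cos\Theta\sqrt{\det(I+(D^2u)^2)}=1-\sigma_2(D^2u).
\]
Also $2\sigma_2(D^2u)=\sum_{i,l}\partial_i\partial_l(u_iu_l)-\Delta|Du|^2$. Hence, for smooth compactly supported $\zeta=\zeta(x)$,
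\begin{equation}\label{eq:area}
\cos\Theta\int_{\Gamma_u}\zeta\,d\mathcal H^3=\int_{\Gamma_u}\Bigl(\zeta-\tfrac12D^2\zeta[p]+\tfrac12|p|^2\Delta\zeta\Bigr)dx_1\wedge dx_2\wedge dx_3 .
\end{equation}
Thus the volume ratios $r^{-3}\mathcal H^3(\Gamma_{u_j}\cap\{|(x,p)|<r\})$ are uniformly bounded for $1\le r\le R_j/2$. They are nondecreasing in $r$. By the pigeonhole principle there are $t_j\to\infty$ and intervals $[r_j/t_j,t_jr_j]\subset[1,R_j/2]$ on which their oscillation tends to zero.

A subsequence of $r_j^{-1}\Gamma_{u_j}$ therefore converges, as currents and as varifolds, to a special Lagrangian integral cone $\mathbf C$ supported in $\{|p|\le K_0|x|\}$. Three properties of the graphs pass to the limit: the identity \eqref{eq:area}; the identity $\pi_\#\mathbf C=[\![\R^3]\!]$; and the nonnegativity of the Jacobian $J_\pi$ of $\pi$ on the oriented tangent planes.

\medskip
\emph{Step 2: We show that $\mathbf C$ contains a plane.}
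\smallskip

By (a), there is a component $\Sigma$ of the regular part of the link such that $J_\pi>0$ somewhere on the cone over $\Sigma$. Its multiplicity is one, since $J_\pi\ge0$ and $\pi_\#\mathbf C=[\![\R^3]\!]$.

We claim that $\Sigma$ has genus zero. Otherwise it contains simple closed curves $\gamma_1,\gamma_2$ that meet transversally at exactly one point. Let $\Sigma'\Subset\Sigma$ be a neighborhood of these curves. By Allard's theorem, for large $j$ there is an embedding of $\Sigma'\times[1/2,2]$ into $r_j^{-1}\Gamma_{u_j}$ close to the map $(w,t)\mapsto tw/|\pi(w)|$. Composing with $\pi$, we get an embedding
\[
\Psi:\Sigma'\times[1/2,2]\to\R^3,\qquad\bigl||\Psi(w,t)|-t\bigr|<\tfrac1{10}.
\]
The closed curve $\Psi(\gamma_1\times\{1\})$ crosses the annulus $\Psi(\gamma_2\times[1/2,2])$ exactly once. The boundary curves of the annulus can be capped off in the simply connected sets $\{|x|<3/4\}$ and $\{|x|>3/2\}$, without new intersections. We obtain a $1$-cycle and a $2$-cycle in $\R^3$ with odd intersection number, which is impossible.

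By Koebe's uniformization theorem, $\Sigma$ has a conformal parametrization $f$ defined on a domain $\Omega\subset\Sph^2$. This is a harmonic map into $\Sph^5$ with finite energy. By monotonicity, the area of $\Sigma$ within distance $s$ of a singular point is $O(s^2)$. Logarithmic cutoffs around the finitely many singular points give Lipschitz functions $0\le\chi_i\le1$, compactly supported in $\Omega$, which eventually equal one on each compact subset of $\Omega$ and whose Dirichlet energies tend to zero. By the Poincar\'e inequality, $\chi_i\to1$ in $W^{1,2}(\Sph^2)$. Hence $\Sph^2\setminus\Omega$ is a null set and $f=\lim\chi_if\in W^{1,2}(\Sph^2)$. Multiplying test functions by $\chi_i$ shows that $f$ is weakly harmonic on $\Sph^2$, so it is smooth by (b).

The cubic differential in (c) is now holomorphic on all of $\Sph^2$, and so it vanishes. Thus $\Sigma$ is totally geodesic. Being closed in the complement of a finite set, it is a great sphere with finitely many points removed. The plane $P$ that it spans lies in $\{|p|\le K_0|x|\}$, so $P=\{(x,Ax)\}$ for some $A\in\Sym(3)$.

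\medskip
\emph{Step 3: We show that $\mathbf C=[\![P]\!]$.}
\smallskip

The current $\mathbf C'=\mathbf C-[\![P]\!]$ is the restriction of $\mathbf C$ to the complement of $P$. It has $J_\pi\ge0$ and $\pi_\#\mathbf C'=0$, so $J_\pi=0$ almost everywhere on it. The identity \eqref{eq:area} holds for $\mathbf C$ and for $P$, hence for $\mathbf C'$, where its right-hand side is zero. Since $\cos\Theta>0$, we conclude that $\mathbf C'=0$. By Allard's theorem, $r_j^{-1}\Gamma_{u_j}$ converges to $P$ smoothly on compact sets, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $h\le r\le R/R_2$, hypothesis \eqref{eq:hyp} shows that
\[
v(x)=\frac{u(rx)-u(0)}{r^2}-\frac12S_0[x]+2
\]
belongs to $\mathcal S(R_2)$. Proposition~\ref{prop:lip} gives
\begin{equation}\label{eq:lip2}
\Lip_{B_r}u\le(L+\|S_0\|)\,r\qquad\text{for }h\le r\le R/R_2 .
\end{equation}
This proves \eqref{eq:lip} for every $\rho\le1/R_2$.

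Suppose that the Hessian estimate fails with $\rho=1/j$ and $C=j$ for all large $j$. After scaling, we obtain $C^2$ solutions $u_j$ in $B_j$ that satisfy \eqref{eq:hyp} with $h=1$ and have $\sup_{B_1}|D^2u_j|>j$. By \eqref{eq:lip2}, $|Du_j|\le C(1+|x|)$ in $B_{j/R_2}$. This contradicts Proposition~\ref{prop:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Hypothesis \eqref{eq:hyp} holds with one fixed $h$ and every $R$. By \eqref{eq:lip2}, $|Du(x)|\le C(h+|x|)$ in $\R^3$. Proposition~\ref{prop:cone} with $u_j=u$ gives $D^2u\equiv A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harnack}]
After scaling and subtracting an affine function, we may take $R=1$ and $Q=\frac12S[x]$, where $F(S)=\Theta$. Consider solutions $u_j\ge Q$ with $u_j(0)\to0$. By Theorem~\ref{thm:local}, a subsequence converges uniformly on a fixed ball $B_\rho$ to a viscosity solution $u_\infty\ge Q$ with $u_\infty(0)=0$. Adding to $Q$ a small multiple of Hopf's barrier for the linearized operator at $S$ gives a strict subsolution of \eqref{eq:main}. So the usual proof of the strong maximum principle shows that $u_\infty=Q$.

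Thus $\sup_{B_\rho}|u-Q|$ is as small as we wish if $\varepsilon$ is small. By Savin's small perturbation theorem \cite{Savin}, a viscosity solution sufficiently close to $Q$ in $L^\infty(B_\rho)$ obeys a uniform $C^{2,1/2}$ bound in $B_{\rho/2}$. It is therefore analytic there, and $u-Q\ge0$ solves a linear uniformly elliptic equation. The classical Harnack inequality gives the estimate on $B_{\rho/4}$.

If $u$ is entire, add a constant to $Q$ so that $\inf(u-Q)=0$. Applying the estimate on $B_R(x_0)$ and letting $R\to\infty$ gives $\sup(u-Q)\le C(u-Q)(x_0)$ for every $x_0$. Hence $u=Q$.
\end{proof}

\begin{remark}\label{rem:high}
For $n\ge5$, the estimate \eqref{eq:lip} and the Harnack inequality fail already for $\Theta=0$, $S=0$ and uniformly bounded viscosity solutions. Write $x=(z,t)\in\R^2\times\R^{n-2}$. Choose $a>0$ with $(n-2)\arctan a>\pi$, and fix any small $z_0\ne0$. For $\delta>0$, the function
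\[
w_\delta=\min\Bigl\{1+a,\ \delta\log\frac{2}{|z-z_0|}\Bigr\}
\]
is a positive continuous supersolution on $\overline B_1$. By the existence and comparison theorems of \cite{HL09}, there is a continuous viscosity solution $u_\delta$ with $u_\delta=w_\delta$ on $\partial B_1$, and $0\le u_\delta\le w_\delta$. So $u_\delta\to0$ off $\{z=z_0\}$ as $\delta\to0$, and in particular $u_\delta(0)\to0$.

However, $u_\delta(z_0,0)\ge1$. Otherwise $u_\delta-\frac a2|t|^2+j|z-z_0|^2$ would have an interior minimum for large $j$, which would give $(n-2)\arctan a-2\arctan(2j)\le0$.
\end{remark}

\begin{remark}
We do not know whether the one-sided estimates hold in dimension four at phase zero. We also do not know whether Theorem~\ref{thm:bernstein} holds for viscosity solutions when $F(S)<\Theta$. Proposition~\ref{prop:cone} uses the minimality of the gradient graph, which can fail for viscosity solutions \cite{MSa}.
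\end{remark}

\end{document}
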